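\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Improved Strichartz estimates on arbitrary compact manifolds]
{Improved Strichartz estimates for Schr\"odinger equations with singular potentials on arbitrary compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $1/p$--loss Strichartz estimates of Burq, G\'erard and Tzvetkov, and their extension by Huang and Sogge to critically singular potentials, can be improved on {\em every} compact $n$-dimensional manifold whenever $2<p<\infty$. At frequency $\la$ we gain the factor $(\log\la)^{-1/(np)}$, for $V\in L^{n/2}$ if $n\ge3$ and $V\in L^{1+\delta}$ if $n=2$. This follows from a universal estimate on time intervals of length up to $\la^{-1}\log\la$, which is sharp on the sphere. If there are no conjugate points, the estimate on these intervals is lossless and the gain is $(\log\la)^{-1/p}$, which was previously known for nonpositive curvature.
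\end{abstract}

\maketitle

\section{Introduction and main results}

Burq, G\'erard and Tzvetkov \cite{BGT} proved that on any compact boundaryless Riemannian manifold $(M,g)$ of dimension $n\ge2$, and for any compact interval $I$,
\begin{equation}\label{bgt}
\|e^{it\Delta_g}u\|_{L^p_tL^q_x(I\times M)}\lesssim\|(1+P)^{1/p}u\|_{L^2(M)},\qquad P=\sqrt{-\Delta_g},
\end{equation}
provided that $(p,q)$ is {\em admissible}, that is,
\begin{equation}\label{adm}
n(1/2-1/q)=2/p,\qquad 2\le p\le\infty,\qquad q<\infty .
\end{equation}
Huang and Sogge \cite[Theorem 1.1]{HS} obtained the same bound for $e^{-itH_V}$, where $H_V=-\Delta_g+V$, the potential is real, and
\begin{equation}\label{pot}
V\in L^{n/2}(M)\ \text{ if } n\ge3,\qquad V\in L^{1+\delta}(M)\ \text{for some }\delta>0\ \text{ if } n=2 .
\end{equation}
They also asked whether these estimates can be improved on a wide class of manifolds, even when $V\equiv0$. The question for general manifolds appears already in \cite{BSS}. No universal improvement is possible for $p=\infty$, by unitarity, or for $p=2$, because of the zonal spherical harmonics \cite{BGT}. Our purpose is to show that for all other exponents there is an improvement on every manifold.

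\begin{theorem}\label{main}
Let $(M,g)$ be any compact manifold of dimension $n\ge2$, let $V$ be real-valued and satisfy \eqref{pot}, and let $(p,q)$ be admissible with $2<p<\infty$. Then for every compact interval $I$
\begin{equation}\label{mainest}
\|e^{-itH_V}u\|_{L^p_tL^q_x(I\times M)}\lesssim
\bigl\|(1+P)^{\frac1p}\,(\log(2+P))^{-\frac1{np}}u\bigr\|_{L^2(M)} .
\end{equation}
If $M$ has no conjugate points, the exponent $\frac1{np}$ may be replaced by $\frac1p$.
\end{theorem}

To our knowledge both assertions are new even for $V\equiv0$, since earlier improvements of \eqref{bgt} require special geometry. There are power gains on tori \cite{BD} and on spheres and Zoll manifolds \cite{BGT}, \cite{HSZoll}. For nonpositive sectional curvature, Blair, Huang and Sogge \cite{BHS} found a logarithmic gain. Huang and Sogge \cite{HSnp} raised its exponent to $1/p$, and Huang and Quinn \cite{HQ} recently extended this to $V\in L^{n/2}$. These last two results are the closest to ours. They include the endpoint $p=2$, which we do not treat. For $2<p<\infty$, the second assertion of Theorem~\ref{main} gives the same gain for a strictly larger class of metrics (see \cite{Gu}).

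As in these works, the theorem comes from a dyadic estimate on short time intervals. After adding a constant to $V$ we may assume that $H_V\ge0$, and we set $P_V=\sqrt{H_V}$. Fix a real $\beta\in C_0^\infty((1/2,2))$ with $\beta=1$ on $[3/4,5/4]$ and $\sum_j\beta(2^{-j}s)=1$ for $s>0$. Let
\begin{equation}\label{Gamma}
\Gamma(T)=1\ \text{ if $M$ has no conjugate points},\qquad \Gamma(T)=T^{\frac{n-1}{np}}\ \text{ otherwise}.
\end{equation}

\begin{theorem}\label{dyadic}
Under the hypotheses of Theorem~\ref{main}, for large $\la$ and $1\le T\le\log\la$,
\begin{equation}\label{dyest}
\|e^{-itH_V}\beta(P_V/\la)f\|_{L^p_tL^q_x([0,T/\la]\times M)}\lesssim\Gamma(T)\|f\|_{L^2(M)} .
\end{equation}
On the round sphere with $V\equiv0$ this is sharp for all such $p$ and $T$.
\end{theorem}

The case $T=1$ is due to \cite{BGT} and \cite{HS}, and summing it gives only $T^{1/p}$. The gain has a simple source. Conjugate points can refocus a wave in the $n-1$ directions transverse to a geodesic. They cannot undo the spreading along the geodesic, because different frequencies travel at different speeds. A related link with one-dimensional estimates was used for Zoll manifolds in \cite{HSZoll}.

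Several of our tools come from elsewhere. We split the solution at a height near $\la^{n/4}$ and use Lee's bilinear estimates \cite{Lee}, as in \cite{BHS} and \cite{HSnp}, which build on Bourgain \cite{Bo}. The $O(\la^{n/2+})$ kernel bounds used in \cite{BHS} and \cite{HSnp} are false in general. We replace them with a refined Strichartz inequality in the spirit of B\'egout and Vargas \cite{BV}, together with a weak dispersive estimate which is valid on all manifolds. The latter rests on ideas of Seeger, Sogge and Stein \cite{SSS} and Smith \cite{Sm}. What remains is a small number of coherent states, which we propagate for logarithmic times as in \cite{CR}. The potential cannot simply be absorbed as in \cite{HS} and \cite{HQ}, since that argument uses the endpoint $p=2$, where there is no gain. Instead we estimate the Born series in an operator-valued Wiener algebra, a device of Beceanu and Goldberg \cite{BG}.

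In \S\ref{free} we prove \eqref{dyest} for $V\equiv0$. In \S\ref{sing} we include the potential and deduce Theorem~\ref{main}. Sharpness is shown in \S\ref{sharp}, and two lemmas on wave packets are proved in an appendix.

\section{Long time estimates for scaled Schr\"odinger operators}\label{free}

Throughout, $h=1/\la$ is small, $2<p<\infty$ unless we say otherwise, and
$$1\le T\le c_0\log(1/h).$$
It suffices to prove \eqref{dyest} in this range, by subdividing the time interval. The constant $c_0>0$ is chosen last. Thus each factor $e^{CT}$ below can be absorbed by any fixed positive power of $h$. We write $U(t)=e^{ith\Delta_g}$ and, for admissible $(p,q)$,
$$\|u\|_{S^p(J)}=h^{1/p}\|u\|_{L^p_tL^q_x(J\times M)},\qquad S=S^p([0,T]).$$
A {\em cutoff} is an operator $B=\chi(hP)$ with $\chi\in C_0^\infty((0,\infty))$ real. It is a semiclassical pseudodifferential operator whose kernel is $O(h^{-n}(1+d_g(x,y)/h)^{-N})$ for all $N$. By \cite{BGT} and \cite{KT}, if $J=[t_0,t_1]$ has length at most one and $(p,q)$, $(\tilde p,\tilde q)$ are any admissible pairs, then
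\begin{align}
\|BU(t)f\|_{S^p(J)}&\lesssim\|f\|_2,\label{loc}\\
\Bigl\|\int_{t_0}^tBU(t-s)G(s)\,ds\Bigr\|_{S^p(J)}&\lesssim h^{-1/\tilde p}\|G\|_{L^{\tilde p'}_tL^{\tilde q'}_x(J\times M)}.\label{inh}
\end{align}
After rescaling time, the case $V\equiv0$ of \eqref{dyest} is contained in the following.

\begin{proposition}\label{freeprop}
For every cutoff $B$ we have $\|BU(t)f\|_S\lesssim\Gamma(T)\|f\|_2$.
\end{proposition}

Fix a finite atlas in whose charts the volume element is $dx$, and real functions $\vartheta_\kappa$, compactly supported in the charts, with $\sum\vartheta_\kappa^2=1$. Fix also a real $\psi\in C^\infty_0((-1,1)^n)$ with $\sum_{k\in\Z^n}\psi(\cdot-k)^2=1$. For $h\le r\le h^{1/2}$, an {\em $r$-packet} with center $(x_0,\xi_0)$ is a function given in one of the charts by
$$b(x)=r^{-n/2}e^{ix\cdot\xi_0/h}\psi((x-x_0)/r).$$
Here $\xi_0\in\R^n$, and $x_0$ lies in a fixed compact neighborhood of $\operatorname{supp}\vartheta_\kappa$. By Fourier series, a function $f$ supported close to $\operatorname{supp}\vartheta_\kappa$ has the tight frame expansion
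\begin{equation}\label{frame}
f=2^{-n}\sum\langle f,b\rangle\, b,
\end{equation}
where $b$ runs over the $r$-packets with centers in $r\Z^n\times(\pi h/r)\Z^n$.

We shall need three lemmas. The first two are proved in the appendix.

\begin{lemma}\label{disp}
If $B$ is a cutoff and $b$ is an $r$-packet, then
\begin{align}
\|BU(t)b\|_\infty&\lesssim e^{CT}h^{-1/2}r^{1-n/2},\qquad 1\le|t|\le T,\label{d1}\\
\sup_x\|BU(t)b(x)\|_{L^2_t([-T,T])}&\lesssim e^{CT}h^{-1/2}r^{1-n/2}.\label{d2}
\end{align}
Moreover, for all $L\ge1$,
\begin{equation}\label{d3}
\sup_{x,y}\int_{-L}^L|(Be^{i\sigma P})(x,y)|\,d\sigma\lesssim e^{CL}h^{1-n}.
\end{equation}
\end{lemma}

\begin{lemma}\label{refined}
For each $\eta>0$ there is an $\eta'>0$ with the following property. Let $u=BU(t)f$ with $\|f\|_2\lesssim1$, let $|J|\le1$ and let $0<A\le\infty$. Suppose that for each $r\in[h,h^{1/2}]$ either $Ar^{n/2}\lesssim h^\eta$, or else $|\langle u(t),b\rangle|\lesssim h^\eta$ for all $t\in J$ and all $r$-packets $b$. Then
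$$\|\min(|u|,A)\|_{S^p(J)}\lesssim h^{\eta'}.$$
\end{lemma}

For the third lemma, let $1\le R\le h^{-1/4}$ and let $\rho=(x_0,\xi_0)\in T^*M$ with $|\xi_0|\approx1$. We call $w$ {\em $R$-localized at $\rho$} if it is supported in a small fixed ball about $x_0$ and
$$w(x)=h^{-n/4}e^{i(x-x_0)\cdot\xi_0/h}\,\Psi\bigl((x-x_0)/h^{1/2}\bigr),\qquad
\|z^\alpha\partial^\gamma\Psi\|_2\le C_{\alpha\gamma}R^{|\alpha|+|\gamma|}.$$
This notion does not depend on the coordinates. Indeed, a change of variables introduces a factor $e^{i\Theta(z)}$, where $\nabla\Theta=O(|z|)$ and the higher derivatives of $\Theta$ are bounded. By integration by parts, the inner products of such a $w$ with the packets in \eqref{frame}, $r=h^{1/2}$, have $\ell^1$-norm $O(R^C)$. A cutoff $B$ preserves $R$-localization modulo $O(h^\infty)$. Also, $B\varphi=O(h^\infty)$ for an $h^{1/2}$-packet $\varphi$ unless its center satisfies $|\xi_0|\approx1$. Let $\Phi_t$ be the Hamilton flow of $|\xi|_g^2$.

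\begin{lemma}\label{beam}
Let $R\le h^{-1/30}$, and let $w_0$ be $R$-localized at $\rho$ and supported within distance $O(Rh^{1/2})$ of $x_0$. Then there are functions $w(t)$, $|t|\le T$, which are $Re^{CT}$-localized at $\Phi_t(\rho)$ and satisfy
$$\sup_{|t|\le T}\|U(t)w_0-w(t)\|_2+\|B(U(t)w_0-w)\|_S\lesssim h^{1/4},\qquad \|w\|_S\lesssim\Gamma(T)\|w_0\|_2 .$$
\end{lemma}

We give its proof at the end of the section.

\begin{proof}[Proof of Proposition~\ref{freeprop}]
Let $\|f\|_2=1$ and $a=1/(2000p)$, and put $J_j=[j,j+1]\cap[0,T]$.

\smallskip
{\em Step 1: small sets.} Suppose that every time slice of $E\subset[0,T]\times M$ has measure $O(h^{n/2+2a})$. We claim that
\begin{equation}\label{small}
\|\1_EBU(t)\|_{L^2\to S}\lesssim1 .
\end{equation}
Let $A_j=\1_EBU(t):L^2\to S^p(J_j)$. By \eqref{loc}, $\|A_j\|\lesssim1$. By a $TT^*$ argument and Young's inequality on $\Z$, it suffices to show that for some $c>0$
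\begin{equation}\label{off}
\|A_kA_j^*\|\lesssim h^c,\qquad |j-k|\ge2 .
\end{equation}

Fix $t\in J_k$ and an $r$-packet $b$. We first show that for some $\eta>0$
\begin{equation}\label{onepacket}
\|\1_EB^2U(\cdot-t)b\|_{S^p(J_j)}\lesssim h^\eta .
\end{equation}
Let $a'=a/(nq)$. If $r\ge h^{1/2+a'}$, then \eqref{d1} bounds the left side by
$$e^{CT}h^{\frac1p}\,h^{(\frac n2+2a)\frac1q}\,h^{-\frac n4-\frac{na'}2}\lesssim h^{a/q},$$
since $\frac1p=\frac n4-\frac n{2q}$. Now let $r<h^{1/2+a'}$ and let $b'$ be any $r'$-packet. We apply \eqref{d1} to the packet of larger scale and use the $L^1$-norm of the other. Since $n\ge2$, this gives
$$|\langle B^2U(s-t)b,b'\rangle|\lesssim e^{CT}h^{-1/2}\min(r,r')\lesssim h^{a'/2},\qquad s\in J_j .$$
In this case \eqref{onepacket} follows from Lemma~\ref{refined} with $A=\infty$.

If $F$ is a unit vector in the dual of $S^p(J_j)$, then \eqref{onepacket} gives $|\langle BU(t)A_j^*F,b\rangle|\lesssim h^\eta$ for all $t\in J_k$ and all packets $b$. A second application of Lemma~\ref{refined}, now on $J_k$, yields \eqref{off}.

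\smallskip
{\em Step 2: small coefficients.} Applying \eqref{frame} to each $\vartheta_\kappa^2f$, we write $f=\sum c_\alpha\varphi_\alpha$, where the $\varphi_\alpha$ are $h^{1/2}$-packets with centers $\rho_\alpha$. We have $\sum|c_\alpha|^2\lesssim1$, and every subsum satisfies $\|\sum c_\alpha\varphi_\alpha\|_2^2\lesssim\sum|c_\alpha|^2$. Let $f'$ be the sum of the terms with $|c_\alpha|\le h^{4a}$, and let $u'=BU(t)f'$.

For any $h^{1/2}$-packet $\varphi$, Lemma~\ref{beam} and the remarks before it give
$$|\langle u'(t),\varphi\rangle|=|\langle f',BU(-t)\varphi\rangle|\lesssim e^{CT}h^{4a}+h^{1/4}\lesssim h^{3a}.$$
By \eqref{frame}, an $r$-packet $b$ is a combination of $h^{1/2}$-packets whose coefficients have $\ell^1$-norm $O((h^{1/2}/r)^{n/2})$. Hence $|\langle u'(t),b\rangle|\lesssim h^a$ if $r\ge h^{1/2+4a/n}$. For smaller $r$ we have $Ar^{n/2}\le h^a$, where $A=h^{-n/4-a}$. Lemma~\ref{refined} therefore shows that $\|\min(|u'|,A)\|_S\lesssim1$. By Chebyshev's inequality, Step 1 applies to $E=\{|u'|>A\}$. Thus $\|u'\|_S\lesssim1$.

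\smallskip
{\em Step 3: large coefficients.} There remain $O(N)$ terms, where $N=h^{-8a}$, and for these $\sum|c_\alpha|\lesssim N^{1/2}$. We may discard those with $B\varphi_\alpha=O(h^\infty)$. Let $D=h^{-1/50}$. Join two of the remaining indices if their centers are within distance $Dh^{1/2}$ in $T^*M$, and call the connected components $\cC$ of this graph clusters. Set $f_\cC=\sum_{\alpha\in\cC}c_\alpha\varphi_\alpha$.

A cluster has diameter $O(NDh^{1/2})$, so $f_\cC/\sum_\cC|c_\alpha|$ is $ND$-localized. Since $ND\le h^{-1/30}$, Lemma~\ref{beam} gives
\begin{equation}\label{cluster}
\|BU(t)f_\cC\|_S\lesssim\Gamma(T)\|f_\cC\|_2+h^{1/4}\sum_{\alpha\in\cC}|c_\alpha| .
\end{equation}

We next show that different clusters rarely meet. Let $x_\alpha(t)$ be the base point of $\Phi_t(\rho_\alpha)$, let $\ell=D^{1/2}h^{1/2}$, and let $\Omega_\alpha=\{(t,x):d_g(x,x_\alpha(t))\le\ell\}$. Suppose that $\alpha$ and $\alpha'$ lie in different clusters and that $d_g(x_\alpha(t_0),x_{\alpha'}(t_0))\le2\ell$. By Gronwall's inequality, the velocities at time $t_0$ differ by at least $v=ce^{-CT}Dh^{1/2}\gg\ell$. The geodesic equation then gives
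$$d_g(x_\alpha(t),x_{\alpha'}(t))\ge cv|t-t_0|-C\ell,\qquad |t-t_0|\le c .$$
So these two tubes meet for a set of times of measure $O(T\ell/v)$. Let $\mathcal Z\subset[0,T]$ be the set of times at which some two tubes from different clusters meet. Then $|\mathcal Z|\lesssim e^{CT}N^2D^{-1/2}$, and the sets
$$\Omega_\cC=\bigcup_{\alpha\in\cC}\Omega_\alpha\setminus(\mathcal Z\times M)$$
are disjoint. Since $p,q\ge2$, Minkowski's inequality and \eqref{cluster} yield
$$\Bigl\|\sum_\cC\1_{\Omega_\cC}BU(t)f_\cC\Bigr\|_S\le\Bigl(\sum_\cC\|BU(t)f_\cC\|_S^2\Bigr)^{1/2}\lesssim\Gamma(T).$$

Finally, apply Lemma~\ref{beam} to a single $\varphi_\alpha$, $\alpha\in\cC$. Up to an error which is $O(h^{1/4})$ in $S$, the function $BU(t)\varphi_\alpha$ is $O(e^{CT}h^{-n/4}(1+d_g(x,x_\alpha(t))/h^{1/2})^{-n-2})$. Therefore
$$\|(1-\1_{\Omega_\cC})BU(t)\varphi_\alpha\|_S\lesssim h^{1/4}+e^{CT}(|\mathcal Z|^{1/p}+D^{-1})\lesssim e^{CT}ND^{-1/(2p)} .$$
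We multiply by $|c_\alpha|$ and sum. The total is $O(e^{CT}N^{3/2}D^{-1/(2p)})=O(e^{CT}h^{8a})$, which finishes the proof.
\end{proof}

The factor $\Gamma(T)$ in Lemma~\ref{beam} comes from a model equation. Let $d=n-1$ and write $z=(z_1,z')\in\R\times\R^d$. Given a bounded smooth family $\cK(t)$ of real symmetric $d\times d$ matrices, define $Y(t,s)$ by
$$\partial_t^2Y+4\cK(t)Y=0,\qquad Y(s,s)=0,\qquad\partial_tY(s,s)=\mathrm{Id} .$$

\begin{lemma}\label{model}
If $i\partial_tv+\Delta_zv-(\cK(t)z'\cdot z')v=0$, then for all $T\ge1$
$$\|v\|_{L^p_tL^q_z([0,T]\times\R^n)}\le CT^{\frac{n-1}{np}}\|v(0)\|_2,$$
where $C$ depends only on $n$, $p$ and $\sup\|\cK\|$. If $Y(t,s)$ is invertible for all $t\ne s$, the power of $T$ can be omitted.
\end{lemma}

\begin{proof}
The propagator from time $s$ to time $t$ is metaplectic. When $Y(t,s)$ is invertible, its kernel has modulus $c_n|t-s|^{-1/2}|\det Y(t,s)|^{-1/2}$ (see \cite[Chapter 4]{Fo}). Let $\alpha=\frac12-\frac1q=\frac2{np}$. By interpolation and $TT^*$, the square of the best constant is dominated by the $L^{p'}([0,T])\to L^p([0,T])$ norm of the operator with kernel
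$$k(t,s)=|t-s|^{-\alpha}|\det Y(t,s)|^{-\alpha}.$$
For $|t-s|\le c$ we have $k\lesssim|t-s|^{-2/p}$, so this part is bounded by the Hardy--Littlewood--Sobolev inequality. On the rest of $J_j\times J_l$ we have $k\lesssim(1+|j-l|)^{-\alpha}\|Y^{-1}\|^{d\alpha}$, where $\|\cdot\|$ is the Hilbert--Schmidt norm. We shall show that the kernel $\|Y^{-1}\|^{d\alpha}$ is uniformly bounded from $L^{p'}(J_l)$ to $L^p(J_j)$. Young's inequality on $\Z$ then gives the required bound
$$\Bigl(\sum_{0\le m\le T}(1+m)^{-\alpha p/2}\Bigr)^{2/p}\approx T^{\frac{2(n-1)}{np}} .$$

By the Sturm separation theorem for systems \cite{Ar}, $Y(\cdot,s)$ is singular at no more than $d$ points of any interval on which no nontrivial vector solution vanishes twice. Hence it is singular at $O(1)$ points of a unit interval. The same is true in the variable $s$, because $Y(t,s)=-Y(s,t)^{\top}$. Away from these points $Z=(\partial_tY)Y^{-1}$ is symmetric, and
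$$\partial_tZ=-Z^2-4\cK,\qquad\partial_sZ=(YY^\top)^{-1}.$$
The second identity holds because the Wronskian $Y^\top\partial_t\partial_sY-(\partial_tY)^\top\partial_sY$ is independent of $t$ and equals the identity at $t=s$. So $\Theta=\operatorname{tr}Z$ satisfies
$$\partial_t\Theta\le-\Theta^2/d+C,\qquad\partial_s\Theta=\|Y^{-1}\|^2 .$$

Fix $s$ and an interval between consecutive singular points. For large $K$, the sets $\{\Theta>K\}$ and $\{\Theta<-K\}$ are initial and terminal subintervals, and on them $\partial_t(1/\Theta)\ge1/(2d)$. Each therefore has length at most $2d/K$. For fixed $t$, $\Theta$ is increasing in $s$ between singular points. It follows that for all $K>0$
$$|\{t\in J_j:|\Theta(t,s)|>K\}|\lesssim K^{-1},\qquad\int_{\{s\in J_l:\,|\Theta(t,s)|\le K\}}\|Y^{-1}\|^2\,ds\lesssim K .$$
Consequently, for $E\subset J_j$, $F\subset J_l$ and $\Lambda>0$,
$$|\{(t,s)\in E\times F:\|Y^{-1}\|>\Lambda\}|\lesssim\inf_K\Bigl(\frac{|F|}K+\frac{K|E|}{\Lambda^2}\Bigr)\approx\frac{(|E||F|)^{1/2}}\Lambda .$$
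Since $d\alpha<1$, this implies $\int_E\int_F\|Y^{-1}\|^{d\alpha}\lesssim(|E||F|)^{1-d\alpha/2}$. As $1-d\alpha/2>1/p'$, the $L^{p'}(J_l)\to L^p(J_j)$ bound follows by decomposing functions into dyadic level sets and summing a geometric series.

Suppose now that $Y(t,s)$ is invertible for $t\ne s$, and let $X(t)=Y(t,-1)$. For $s,t\ge0$, reduction of order gives
$$Y(t,s)=X(t)\Bigl(\int_s^t(X^\top X)^{-1}\Bigr)X(s)^\top .$$
Define $\tau(t)$ by $\tau'=|\det X|^{-2/d}$. By Minkowski's determinant inequality,
$$|\det Y(t,s)|^{1/d}\ge(\tau'(t)\tau'(s))^{-1/2}|\tau(t)-\tau(s)| .$$
Since $k$ is a weighted geometric mean of $|t-s|^{-2/p}$ and $|\det Y|^{-2/(dp)}$, we get
$$k(t,s)\le|t-s|^{-2/p}+(\tau'(t)\tau'(s))^{1/p}|\tau(t)-\tau(s)|^{-2/p}.$$
Both terms are bounded from $L^{p'}$ to $L^p$ by the Hardy--Littlewood--Sobolev inequality, the second after the substitution $t\mapsto\tau(t)$.
\end{proof}

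\begin{proof}[Proof of Lemma~\ref{beam}]
Let $\mu=|\xi_0|_g$, and let $\gamma$ be the unit speed geodesic determined by $\rho$. Choose a parallel orthonormal frame $e_1,\dots,e_d$ normal to $\gamma$, and pull back the metric by $(s,y)\mapsto\exp_{\gamma(s)}(\sum y_ie_i(s))$. On balls of a small fixed radius centered on $\{y=0\}$ these Fermi coordinates are charts, with uniform bounds. In them
$$g^{jk}=\delta^{jk}+O(|y|^2),\qquad g^{11}=1+\mathcal R(s)y\cdot y+O(|y|^3),$$
where $\mathcal R$ is the curvature matrix in the Jacobi equation along $\gamma$. To a function $v(t,z)$ we associate
$$\mathcal Wv=h^{-n/4}e^{i(\mu s-\mu^2t)/h}\,\chi_0(s-2\mu t,y)\,v\bigl(t,h^{-1/2}(s-2\mu t),h^{-1/2}y\bigr).$$
Here $\chi_0$ has small support and equals one near the origin, so $\mathcal Wv(t)$ is a function on $M$. Let $\cK(t)=\mu^2\mathcal R(2\mu t)$. When we apply $i\partial_t+h\Delta_g$, the terms of order $h^{-1}$ and $h^{-1/2}$ cancel, and we find that
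\begin{equation}\label{resid}
\bigl\|(i\partial_t+h\Delta_g)\mathcal Wv-\mathcal W(i\partial_t+\Delta_z-\cK z'\cdot z')v\bigr\|_2\lesssim h^{1/2}\sum_{|\alpha|\le2}\|\langle z\rangle^3\partial^\alpha v\|_2 .
\end{equation}

Let $v$ solve the model equation, with $v(0)$ equal to the profile $\Psi$ of $w_0$ in these coordinates, and set $w=\mathcal Wv$. Then $w(0)=w_0$. The model propagator conjugates the operators $z_j$ and $D_{z_j}$ into linear combinations of the same operators with coefficients $O(e^{C|t|})$. Hence $w(t)$ is $Re^{CT}$-localized at $\Phi_t(\rho)$, and the right side of \eqref{resid} is $O(e^{CT}R^5h^{1/2})=O(e^{CT}h^{1/3})$. The first assertion now follows from Duhamel's formula, Minkowski's inequality and \eqref{loc}. The second follows from Lemma~\ref{model}, since $\|w\|_S\lesssim\|v\|_{L^p_tL^q_z([0,T]\times\R^n)}$ and the equation for $Y$ is the Jacobi equation along $t\mapsto\gamma(2\mu t)$.
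\end{proof}

\section{Strichartz estimates for singular potentials}\label{sing}

In this section $B=\chi(hP)$, where $\chi\in C_0^\infty((1/8,8))$ equals one on $[1/4,4]$. Let $U_V(t)=e^{-ithH_V}$. The dyadic estimate of Huang and Sogge \cite[(3.15)]{HS} gives, for all admissible pairs,
\begin{equation}\label{locV}
\|U_V(t)\chi(hP_V)f\|_{S^p(J)}\lesssim\|f\|_2,\qquad|J|\le1 .
\end{equation}
We shall also use the following gain over the trivial bound $O(h^{-n})$, whose proof we give after that of \eqref{dyest}.

\begin{lemma}\label{kernel}
Let $n\ge3$ and $\e=1/(40n(n+1))$. For $1\le|t|\le T$, the kernel of $BU_V(t)\chi^2(hP_V)B$ is $O(h^{-n+4\e})$.
\end{lemma}

\begin{proof}[Proof of \eqref{dyest}]
By interpolation with $(p,q)=(\infty,2)$, we may assume that $p$ is close to $2$. Then $1/q+2/n<1$ if $n\ge3$, and $2/q+1/(1+\delta)<1$ if $n=2$. Let $\|f\|_2=1$, suppose that the $P_V$-spectrum of $f$ lies in $[\la/2,2\la]$, and set $u=U_V(t)f$. We must show that $\|u\|_S\lesssim\Gamma(T)$.

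\smallskip
{\em Step 1: reduction to $Bu$.} Following \cite{HS}, we use a cutoff in the time frequency. Take $\varrho\in C_0^\infty((1/8,8))$ equal to one on $[1/4,4]$, and let
$$Q(s)=\frac1{2\pi}\int e^{-is\tau}\varrho(h\tau)(1-B)(P^2-\tau/h)^{-1}\,d\tau .$$
Expanding $f$ in eigenfunctions of $H_V$, we see that
$$(1-B)u(t)=-\int Q(s)Vu(t-s)\,ds .$$
After integration by parts in $\tau$, $Q(s)(P^2+h^{-2})$ is a function of $P$ satisfying the Mikhlin conditions with constants $O(h^{-1}(1+|s|/h)^{-2})$. By \cite{SS}, its norm on $L^q$ obeys the same bound.

Moreover, $\|(P^2+h^{-2})^{-1}V\|_{L^q\to L^q}\to0$ as $h\to0$. To see this, split $V$ into a bounded function and one which is small in the norm of \eqref{pot}. The first contributes $O(h^2)$, and the second is handled by the inequalities of H\"older and Sobolev. Taking suprema over intervals $J$ of length $T$, we conclude that
$$\sup_J\|u\|_{S^p(J)}\le\sup_J\|Bu\|_{S^p(J)}+o(1)\sup_J\|u\|_{S^p(J)} .$$
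These quantities are finite by \eqref{locV}. By time translation, it therefore suffices to bound $\|Bu\|_S$. Duhamel's formula gives
$$Bu=BU(t)f+w,\qquad w(t)=-ih\int_0^tBU(t-s)Vu(s)\,ds,$$
and Proposition~\ref{freeprop} controls the first term. If $n=2$, then \eqref{inh}, H\"older's inequality and \eqref{locV} give $\|w\|_S\lesssim T^Ch^{1-2/p}$, and we are done. From now on $n\ge3$ and $q_e=2n/(n-2)$.

\smallskip
{\em Step 2: the scattered wave outside a small set.} Let $q_c=2(n+1)/(n-1)$. Sogge's estimate \cite{So} says that the spectral projections of $P$ onto unit intervals at frequency $\approx1/h$ have $L^2\to L^{q_c}$ norm $O(h^{-1/q_c})$. By orthogonality in $t$ and Minkowski's inequality, any $r$-packet $b$ therefore satisfies $\|BU(t)b\|_{L^{q_c}_xL^2_t([-T,T])}\lesssim T^{1/2}h^{-1/q_c}$. Since $q_c<q_e<\infty$ and $n>2$, interpolation with \eqref{d2} gives, for some $c>0$,
\begin{equation}\label{smooth}
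\bigl\||V|^{1/2}BU(t)b\bigr\|_{L^2([-T,T]\times M)}\lesssim\|BU(t)b\|_{L^{q_e}_xL^2_t([-T,T])}\lesssim e^{CT}h^{-1/2}(h/r)^c .
\end{equation}
By \eqref{locV} with $p=2$, we also have
$$\bigl\||V|^{1/2}u\bigr\|_{L^2([0,T]\times M)}\lesssim\|u\|_{L^2_tL^{q_e}_x([0,T]\times M)}\lesssim T^{1/2}h^{-1/2}.$$

Choose a cutoff $\tilde B$ with $\tilde BB=B$, and for $0\le t_0\le T$ set
$$f_{t_0}=-ih\int_0^{t_0}\tilde BU(-s)Vu(s)\,ds .$$
The dual of \eqref{loc} gives $\|f_{t_0}\|_2\lesssim T$. By \eqref{smooth} and the Cauchy--Schwarz inequality,
$$|\langle BU(t)f_{t_0},b\rangle|\lesssim e^{CT}(h/r)^c,\qquad0\le t\le T .$$
This is bounded by a positive power of $h$ if $r\ge h^{1-\e/n}$. For smaller $r$ we have $Ar^{n/2}\le h^{\e/2}$, where $A=h^{-n/2+\e}$. Applying Lemma~\ref{refined} to $f_{t_0}/T$, we find an $\eta\in(0,\e)$ such that
\begin{equation}\label{scat}
\|\min(|BU(t)f_{t_0}|,A)\|_S\lesssim h^\eta\quad\text{uniformly in }t_0 .
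\end{equation}

As in the Christ--Kiselev argument \cite{CK}, divide $[0,T]$ into $K\approx h^{-\eta}$ intervals $I_i=[t_i,t_{i+1})$ on which the integrals of $\|u(t)\|_{q_e}^2$ are equal. Let $\tilde w(t)=BU(t)f_{t_i}$ for $t\in I_i$. By \eqref{inh} with $\tilde p=2$, $\|w-\tilde w\|_{S^p(I_i)}\lesssim T^CK^{-1/2}$. Hence
$$\|w-\tilde w\|_S\lesssim T^CK^{1/p-1/2}\lesssim1 .$$
Let $E=\{|\tilde w|>A\}$. By \eqref{scat}, $\|(1-\1_E)\tilde w\|_S\lesssim K^{1/p}h^\eta\lesssim1$. We have thus shown that $\|(1-\1_E)Bu\|_S\lesssim\Gamma(T)$. Also, by Chebyshev's inequality and \eqref{loc},
\begin{equation}\label{Esize}
\|\1_E\|_S\lesssim A^{-1}K^{1/p}T^C\lesssim h^{n/2-2\e}.
\end{equation}

\smallskip
{\em Step 3: the small set.} It remains to show that $\1_EBU_V(t)\chi(hP_V):L^2\to S$ has norm $O(1)$. By $TT^*$, we need to bound
$$h^{2/p}\iint\bigl\langle BU_V(t-s)\chi^2(hP_V)BF(s),F(t)\bigr\rangle\,ds\,dt$$
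when $F$ is supported in $E$ and $\|F\|_{L^{p'}_tL^{q'}_x}=1$. The blocks $J_j\times J_k$ with $|j-k|\le1$ contribute $O(1)$ in total, by \eqref{locV} and the fact that $p'<2$. By Lemma~\ref{kernel}, H\"older's inequality and \eqref{Esize}, the other blocks contribute at most a multiple of
$$h^{2/p}h^{-n+4\e}\|F\|_{L^1_{t,x}}^2\le h^{-n+4\e}\|\1_E\|_S^2\lesssim1 .$$
This proves \eqref{dyest}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kernel}]
Partition $M$ into the Voronoi cells $Q_i$ of a maximal $h$-separated set. By the kernel bounds for $B$, and by taking adjoints, it suffices to show that for any two cells $Q,Q'$
\begin{equation}\label{cells}
\|\1_QU_V(t)\chi^2(hP_V)\1_{Q'}\|\lesssim h^{4\e},\qquad1\le t\le T .
\end{equation}
Here and below, operator norms are on $L^2$ unless indicated.

Let $B_1=\chi_1(hP)$ be a cutoff with $\chi_1=1$ on $[1/16,16]$. Fix $\Lambda\ge1$ larger than the constant $C$ in \eqref{d3} for $B_1^2$. For $1/8\le h\mu\le8$ put $\zeta=\mu+i\Lambda$ and $R_V=(H_V-\zeta^2)^{-1}$. For an operator-valued function $G$ of $\mu$ in this interval, let $\|G\|_\infty=\sup\|G(\mu)\|$ and
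$$\|G\|_W=\inf\Bigl\{\int\|G_1(\sigma)\|\,d\sigma:\ G(\mu)=\int e^{i\mu\sigma}G_1(\sigma)\,d\sigma\Bigr\}.$$
Both norms are submultiplicative. If $\|\partial_\mu^kG\|\lesssim h^k$ for $k\le2$ and $1/9\le h\mu\le9$, then $\|G\|_W\lesssim1$.

For $v\in L^n(M)$ let $[v]=(\sum_i\|v\|_{L^n(Q_i)}^{n+1})^{1/(n+1)}$. We claim that
\begin{align}
\|vR_0v'\|_\infty&\lesssim[v][v'],\label{r1}\\
\|vR_0v'\|_W&\lesssim[v][v']\quad\text{if each of $v,v'$ is supported in one cell}.\label{r2}
\end{align}
Sobolev's inequality on balls of radius $h$ gives $\|v(P^2+h^{-2})^{-1/2}\|\lesssim\sup_i\|v\|_{L^n(Q_i)}\le[v]$. Also, the $k$-th derivative in $\mu$ of $(P^2+h^{-2})(1-B_1^2)R_0$ is $O(h^k)$. Thus both claims hold with $(1-B_1^2)R_0$ in place of $R_0$.

For the part $B_1R_0B_1$, H\"older's inequality and the kernel bounds for $B_1$ give
$$\|vB_1f\|_2^2\lesssim h^{n-2}\sum_i\|v\|_{L^n(Q_i)}^2\sup_{Q_i}|B_1f|^2\lesssim h^{n-2-\frac{2n}{q_c}}[v]^2\|f\|_{q_c}^2=h^{-\frac2{n+1}}[v]^2\|f\|_{q_c}^2 .$$
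Frank and Schimmer \cite[Theorem 1]{FS} proved that $\|(P^2-\zeta^2)^{-1}\|_{L^{q_c'}\to L^{q_c}}\lesssim|\zeta|^{-2/(n+1)}$ for $\operatorname{Im}\zeta\ge1$. This yields \eqref{r1}. For \eqref{r2} we write
$$B_1^2R_0=\frac i\zeta\int_0^\infty e^{i\mu\sigma}e^{-\Lambda\sigma}B_1^2\cos(\sigma P)\,d\sigma .$$
The kernel of $B_1^2\cos(\sigma P)$ is reproduced in each variable by a wider cutoff. So its supremum over a pair of cells is dominated by an average of its modulus against a fixed probability measure on $M\times M$. By \eqref{d3},
$$\int_0^\infty e^{-\Lambda\sigma}\sup_{Q_i\times Q_j}|(B_1^2\cos\sigma P)(x,y)|\,d\sigma\lesssim h^{1-n}.$$
Since $\|v\|_2\|v'\|_2\lesssim h^{n-2}[v][v']$ and $\|1/\zeta\|_W\lesssim h$, we obtain \eqref{r2}.

Now let $v=|V|^{1/2}$, and order the cells so that the numbers $a_i=\|v\|_{L^n(Q_i)}$, $i\ge1$, decrease. Then $\sum a_i^n\lesssim1$, so $a_i\lesssim i^{-1/n}$. By absolute continuity of the integral, $a_1\to0$ as $h\to0$, and hence $[v]\to0$. For $m\ge1$, let $v_m$ and $V_m$ be the restrictions of $v$ and $V$ to the cells with $2^{m-1}\le i<2^m$. Since $[v_m]^{n+1}\lesssim2^{-m/n}$,
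$$[v_m]^2\le[v][v_m]\le o(1)\,2^{-40\e m}.$$

Let $e=h^{-1}\1_Q$ and $e'=h^{-1}\1_{Q'}$, so that $[e],[e']\lesssim1$. By \eqref{r1} the Born series converges for small $h$, and
$$eR_Ve'=\sum_{k\ge0}\ \sum_{m_1,\dots,m_k}(-1)^k\,eR_0V_{m_1}R_0\cdots V_{m_k}R_0e' .$$
By \eqref{r1}, a term of this series has supremum norm at most $C^{k+1}\prod_j[v_{m_j}]^2$. If we split each $V_{m_j}$ into cells and use \eqref{r2}, we see that its $W$-norm is at most $C^{k+1}\prod_j2^{m_j}[v_{m_j}]^2$. For small $h$,
$$\sum_{k\ge0}\ \sum_{m_1,\dots,m_k}C^{k+1}\prod_j2^{20\e m_j}[v_{m_j}]^2\lesssim1 .$$
Separating the terms with $\prod2^{m_j}\le h^{-1/4}$ from the others, we deduce that
\begin{equation}\label{split}
eR_Ve'=G'+G'',\qquad\|G'\|_W\lesssim h^{-1/4},\qquad\|G''\|_\infty\lesssim h^{5\e}.
\end{equation}

To return to the propagator, let $F(\zeta)=\chi^2(h\operatorname{Re}\zeta)e^{-ith\zeta^2}$. In the half-plane $\operatorname{Im}\zeta\le\Lambda$ we have $|\bar\partial F|\lesssim e^{CT}h\,e^{-|\operatorname{Im}\zeta|/4}$. The Cauchy--Pompeiu formula therefore gives, uniformly for $s\ge0$,
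$$\frac1{\pi i}\int_{\operatorname{Im}\zeta=\Lambda}\frac{\zeta F(\zeta)}{s^2-\zeta^2}\,d\mu=F(s)+O(e^{CT}h\log(1/h)).$$
By the spectral theorem, the operator in \eqref{cells} equals
$$\frac1{\pi i}\int h^2\zeta F(\zeta)\,eR_Ve'\,d\mu+O(h^{1/2}).$$
We have $\int|h^2\zeta F(\zeta)|\,d\mu\lesssim e^{CT}$. By van der Corput's lemma, $|\int h^2\zeta F(\zeta)e^{i\mu\sigma}d\mu|\lesssim e^{CT}h^{1/2}$ for all $\sigma\in\R$. So \eqref{split} bounds the norm in \eqref{cells} by a multiple of $e^{CT}(h^{1/4}+h^{5\e})\lesssim h^{4\e}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
Let $\gamma=1/p$ if there are no conjugate points, and $\gamma=1/(np)$ otherwise. Let $\beta_j=\beta(2^{-j}\cdot)$ for $j\ge1$, and $\beta_0=1-\sum_{j\ge1}\beta_j$. For large $j$ take $\la=2^j$, cover $I$ by $O(\la/\log\la)$ intervals of length $\la^{-1}\log\la$, and apply \eqref{dyest} on each. This gives
$$\|e^{-itH_V}\beta_j(P_V)u\|_{L^p_tL^q_x(I\times M)}\lesssim\omega_j\|\beta_j(P_V)u\|_2,\qquad\omega_j=2^{j/p}(1+j)^{-\gamma},$$
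because our proof of \eqref{dyest} applies to any function with $P_V$-spectrum in $[\la/2,2\la]$.

We use two more facts from \cite[\S3 and Corollary 5.2]{HS}. For admissible $q$,
$$\|f\|_q\lesssim\Bigl\|\Bigl(\sum_j|\beta_j(P_V)f|^2\Bigr)^{1/2}\Bigr\|_q,\qquad\text{and}\qquad\|(1+P_V)f\|_2\approx\|(1+P)f\|_2 .$$
The second fact and Sobolev's inequality give the dyadic bound for the finitely many remaining $j$. The first fact and Minkowski's inequality then show that
$$\|e^{-itH_V}u\|_{L^p_tL^q_x(I\times M)}^2\lesssim\sum_j\omega_j^2\|\beta_j(P_V)u\|_2^2 .$$
The second fact also implies that the dyadic spectral projections of $P_V$ and $P$ at frequencies $2^j$ and $2^k$ have a product of norm $O(2^{-|j-k|})$. Since $\omega_j/\omega_k\lesssim2^{|j-k|/2}$, Schur's test lets us replace $P_V$ by $P$ in the last sum. This proves \eqref{mainest}. \qed

\section{Sharpness of the dyadic estimates}\label{sharp}

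We now finish the proof of Theorem~\ref{dyadic}. On $S^n\subset\R^{n+1}$ write $x_1+ix_2=\varrho e^{i\theta}$. The normalized highest weight harmonics are $e_k=c_k\varrho^ke^{ik\theta}$, with $c_k\approx k^{(n-1)/4}$ and eigenvalue $k(k+n-1)$. Let $k=\lfloor\la\rfloor$ and $L=\lfloor(\la/T)^{1/2}/10\rfloor$, and put
$$f=L^{-1/2}\sum_{0\le j<L}e_{k+j}.$$
Then $\|f\|_2=1$, $\beta(P/\la)f=f$, and
$$|e^{it\Delta_g}f|=L^{-1/2}\Bigl|\sum_{0\le j<L}c_{k+j}\,\varrho^{k+j}e^{ij(\theta-(2k+n-1)t)-itj^2}\Bigr| .$$
Fix $0\le t\le T/\la$, and consider the set where $\varrho\ge1-1/\la$ and $|\theta-(2k+n-1)t|\le1/(10L)$ modulo $2\pi$. It has measure $\approx L^{-1}\la^{-(n-1)/2}$. On it all the phases are at most $1/5$ in size, so $|e^{it\Delta_g}f|\gtrsim L^{1/2}\la^{(n-1)/4}$. Since $\frac12-\frac1q=\frac2{np}$,
$$\|e^{it\Delta_g}f\|_{L^p_tL^q_x([0,T/\la]\times S^n)}\gtrsim(T/\la)^{\frac1p}\bigl(L\la^{\frac{n-1}2}\bigr)^{\frac2{np}}\approx T^{\frac{n-1}{np}} .$$

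\subsection*{Some remarks}
The example shows that $1/(np)$ is the largest universal exponent in \eqref{mainest} which can be obtained by adding up estimates on intervals of length $\la^{-1}\log\la$. We do not claim that \eqref{mainest} itself is optimal. On the sphere one can do much better by using longer times \cite{BGT}, \cite{HSZoll}. We do not know whether there is a power gain on every manifold. Our argument cannot give one, because of the factors $e^{CT}$ in Lemmas~\ref{disp} and \ref{beam}. It also leaves open the endpoint $p=2$ on manifolds without conjugate points.

\section{Appendix: Wave packet bounds and a refined Strichartz inequality}

The first proof uses the second dyadic decomposition of \cite{SSS}. The invariance property \eqref{inv} below is a single-frequency form of the invariance of Smith's Hardy space for Fourier integral operators (see \cite{Sm} and, for manifolds, \cite{LRSY}). It involves no loss in $h$, so it can be iterated.

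\begin{proof}[Proof of Lemma~\ref{disp}]
Let $\{\omega_\nu\}$ be a maximal $h^{1/2}$-separated subset of $S^{n-1}$. Call $a(\xi)$ {\em adapted to $\nu$} if it is supported where $|\xi|\approx1/h$ and $|\xi/|\xi|-\omega_\nu|\lesssim h^{1/2}$, and if $|\partial_\xi^\alpha(\omega_\nu\cdot\partial_\xi)^ka|\lesssim h^{|\alpha|/2+k}$ for all $\alpha$ and $k$. Then $a(D)$ is uniformly bounded on $L^1$. Choose adapted functions $\chi_\nu$ and $\tilde\chi_\nu$ with $\tilde\chi_\nu\chi_\nu=\chi_\nu$ and $\sum\chi_\nu=1$ for $C_0^{-1}\le h|\xi|\le C_0$, where $C_0$ is large depending on $B$. Set $\|f\|_*=\sum_\nu\|\chi_\nu(D)f\|_1$.

In each chart fix a compactly supported $\tilde\vartheta_\kappa$ which equals one near the supports of all the packets. A {\em plank} is a function $m=\tilde\vartheta_\kappa\,\tilde\chi_\nu(D)\delta_y$. Let $f$ be an integrable function or a point mass, supported in a fixed compact set near which $\tilde\vartheta_\kappa=1$. Then $Bf=B\tilde\vartheta_\kappa\sum\tilde\chi_\nu(D)\chi_\nu(D)f+O(h^\infty\|f\|_1)$. In other words,
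\begin{equation}\label{super}
Bf=\int Bm\,d\pi(m)+O(h^\infty\|f\|_1),
\end{equation}
where $\pi$ is a complex measure on the set of planks with total variation at most $\|f\|_*$.

To estimate $\|f\|_*$ we use the following fact. Let $\omega\ne0$ and $h\le r\le h^{1/2}$. Then
\begin{equation}\label{star}
\|f\|_*\lesssim(h^{1/2}/r)^{n-1}\sup\bigl\{\|(r\,e\cdot\nabla)^kf\|_1:\ e\perp\omega,\ |e|=1,\ k\le n\bigr\}.
\end{equation}
Indeed, let $d_\nu$ be the distance from $\omega_\nu$ to the line $\R\omega$. If $d_\nu\ge Ch/r$, choose $e\perp\omega$ with $e\cdot\omega_\nu=d_\nu$. Then $\chi_\nu(\xi)(r\,e\cdot\xi)^{-n}$ is $(rd_\nu/h)^{-n}$ times an adapted function. Since $\sum_\nu(1+rd_\nu/h)^{-n}\lesssim(h^{1/2}/r)^{n-1}$, we get \eqref{star}. In particular,
\begin{equation}\label{data}
\|b\|_*\lesssim h^{(n-1)/2}r^{1-n/2}\ \text{ for an $r$-packet $b$},\qquad\|\delta_y\|_*\lesssim h^{-(n-1)/2}.
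\end{equation}
The second bound just counts the indices $\nu$.

Now let $m$ be a plank. We may assume that $y$ is close to $\operatorname{supp}\tilde\vartheta_\kappa$, since otherwise $m=O(h^\infty)$. For $|\sigma|\le\sigma_0$, with $\sigma_0$ small, the Lax parametrix gives
$$e^{i\sigma P}m(x)=\int e^{i(\phi(\sigma,x,\xi)-y\cdot\xi)}a(\sigma,x,\xi)\tilde\chi_\nu(\xi)\,d\xi+O(h^\infty).$$
Here $a$ is a symbol of order zero, $\phi$ is homogeneous of degree one in $\xi$, $\partial_\sigma\phi=|\nabla_x\phi|_g$, and $\phi(0,x,\xi)=x\cdot\xi$. As in \cite{SSS}, the phase can be linearized at $\omega_\nu$, and the remainder can be absorbed into the adapted amplitude. Integration by parts then bounds the integral by
\begin{equation}\label{plank}
C_Nh^{-\frac{n+1}2}\bigl(1+h^{-1}|\phi(\sigma,x,\omega_\nu)-y\cdot\omega_\nu|+h^{-1/2}|\nabla_\xi\phi(\sigma,x,\omega_\nu)-y|\bigr)^{-N}.
\end{equation}
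Since $\partial_\sigma\phi\approx1$ for unit $\xi$, it follows that
\begin{equation}\label{short}
\sup_x\int_{|\sigma|\le\sigma_0}|Be^{i\sigma P}m(x)|\,d\sigma+h\sup_{|\sigma|\le\sigma_0}\|Be^{i\sigma P}m\|_\infty\lesssim h^{-\frac{n-1}2}.
\end{equation}

The function \eqref{plank} has $L^1_x$-norm $O(1)$. Let $x^*$ solve $\nabla_\xi\phi(\sigma,x^*,\omega_\nu)=y$. In any chart containing $x^*$, let $\omega=\nabla_x\phi(\sigma,x^*,\omega_\nu)$. If $e\perp\omega$ is a unit vector, then $e\cdot\nabla_x\phi(\sigma,x,\omega_\nu)=O(|x-x^*|)$. By homogeneity, applying $(h^{1/2}e\cdot\nabla_x)^k$ therefore replaces the amplitude by $(1+|x-x^*|/h^{1/2})^k$ times an adapted one. This factor is absorbed by \eqref{plank}. So \eqref{star} with $r=h^{1/2}$ gives, in every chart $\kappa'$,
\begin{equation}\label{inv}
\|\vartheta_{\kappa'}^2e^{i\sigma P}m\|_*\le C,\qquad|\sigma|\le\sigma_0 .
\end{equation}

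By \eqref{super} and \eqref{inv}, $Be^{\pm i\sigma_0P}m$ is a superposition of functions $Bm'$, with $m'$ a plank, of total mass at most $C$. The error is $O(h^\infty)$ in $L^2$ and is spectrally localized. We iterate this $O(L)$ times and use \eqref{short} to obtain
\begin{equation}\label{long}
\sup_x\int_{-L}^L|Be^{i\sigma P}f(x)|\,d\sigma+h\sup_{|\sigma|\le L}\|Be^{i\sigma P}f\|_\infty\lesssim e^{CL}h^{-\frac{n-1}2}(\|f\|_*+\|f\|_1).
\end{equation}
Taking $f=\delta_y$ gives \eqref{d3}.

For a packet $b$, fix $x$ and let $W(\sigma)=\1_{|\sigma|\le C_1T}\,Be^{i\sigma P}b(x)$, with $C_1$ large. By \eqref{data} and \eqref{long},
$$\|W\|_1+h\|W\|_\infty\lesssim e^{CT}r^{1-n/2}.$$
Choose $\tilde\chi\in C_0^\infty((0,\infty))$ with $\tilde\chi\chi=\chi$. For $|t|\le T$, the Fourier transform of $\mu\mapsto\tilde\chi(h\mu)e^{-ith\mu^2}$ is $O(h^{N-1}|\sigma|^{-N})$ when $|\sigma|\ge C_1T$. Hence
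$$BU(t)b(x)=\frac1{2\pi}\int\tilde\chi(h\mu)e^{-ith\mu^2}\,\widehat W(\mu)\,d\mu+O(h^\infty).$$
By van der Corput's lemma, the integral is $O((h|t|)^{-1/2}\|W\|_1)$, which is \eqref{d1}. The substitution $\tau=h\mu^2$ has Jacobian $\approx1$. So by Plancherel's theorem the $L^2_t$-norm of the integral is $O(\|W\|_2)$, which gives \eqref{d2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{refined}]
It suffices to treat $p=q=q_0=2(n+2)/n$. The other exponents then follow from H\"older's inequality and \eqref{loc}. We may also assume that $J=[0,t_0]$ with $t_0$ small. Let $m(r)$ be $h$ plus the supremum of $|\langle u(t),b\rangle|$ over $t\in J$ and all $r$-packets $b$.

Choose a cutoff $\tilde B$ with $\tilde BB=B$, and let $\mathcal F_h$ be the unitary semiclassical Fourier transform. By the parametrix in \cite[\S2]{BGT}, $U(t)\tilde B\vartheta_\kappa\mathcal F_h^{-1}$ agrees modulo $O(h^\infty)$ with an operator
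$$\cT_tv(x)=h^{-n/2}\int e^{i\phi(t,x,\xi)/h}a(t,x,\xi)v(\xi)\,d\xi .$$
Here $a$ is compactly supported and bounded in $C^\infty$, $\partial_t\phi+|\nabla_x\phi|_g^2=0$, and $\phi(0,x,\xi)=x\cdot\xi$. Note that $\mathcal F_h\vartheta_\kappa u(0)=\cT_t^*u(t)+O(h^\infty)$. Thus, modulo $O(h^\infty)$, $u$ is a finite sum of terms $\cT v$, where $\|v\|_2\lesssim1$ and
\begin{equation}\label{adj}
v=\chi_0\cT_t^*u(t)+O(h^\infty)\quad\text{for every }t\in J .
\end{equation}
Here $\chi_0\in C_0^\infty$ has small support, which contains that of $v$. Since $\min(|\cdot|,A)$ is subadditive, we may consider one such term.

Fix $q_1$ with $2(n+3)/(n+1)<q_1<q_0$, and let $\gamma=q_0-q_1$. The surfaces $\xi\mapsto\nabla_{t,x}\phi$ are elliptic paraboloids. We may therefore use Lee's bilinear theorem \cite{Lee}, in the rescaled and lossless form of Blair and Sogge \cite[Theorem 2.1]{BS}. If $v_1,v_2$ are supported in cubes of side $\approx\theta$ at distance $\approx\theta$, inside a small fixed set, and $Ch^{1/2}\le\theta\le1$, it states that
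$$\|\cT v_1\,\cT v_2\|_{L^{q_1/2}_{t,x}}\lesssim h^{-n+\frac{2(n+1)}{q_1}}\,\theta^{\,n-\frac{2(n+2)}{q_1}}\|v_1\|_2\|v_2\|_2 .$$
In terms of $r=h/\theta$ this reads
\begin{equation}\label{bil}
h\iint|\cT v_1\,\cT v_2|^{q_1/2}\lesssim r^{n\gamma/2}(\|v_1\|_2\|v_2\|_2)^{q_1/2}.
\end{equation}
For $\theta\approx h^{1/2}$, \eqref{bil} holds without any separation, by \eqref{loc} and H\"older's inequality in $t$.

We now make a smooth version of the Whitney decomposition in \cite{TVV}. Let $\theta$ run over the dyadic numbers in $[h^{1/2},1]$, and let $\theta_0$ be the smallest of them. Take $\Upsilon\in C_0^\infty(\R^n)$ equal to one on a large ball. Put $\Upsilon_{\theta_0}=\Upsilon$, and $\Upsilon_\theta=\Upsilon-\Upsilon(2\,\cdot)$ for $\theta>\theta_0$. Then $\sum_\theta\Upsilon_\theta((\xi-\xi')/\theta)=1$ for $\xi,\xi'\in\operatorname{supp}v$.

For given $\theta$ and $k\in\Z^n$, let $\psi_k=\psi^2(\xi/\theta-k)$. Write $k\sim k'$ if $\Upsilon_\theta((\xi-\xi')/\theta)\psi_k(\xi)\psi_{k'}(\xi')$ does not vanish identically. In that case $|k-k'|\lesssim1$, and if $\theta>\theta_0$ the supports of $\psi_k$ and $\psi_{k'}$ are at distance $\approx\theta$. By Fourier inversion, $(\cT v)^2=\sum_\theta F_\theta$, where
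$$F_\theta=(2\pi)^{-n}\int\widehat\Upsilon_\theta(z)\sum_{k\sim k'}G^z_{kk'}\,dz,\qquad
G^z_{kk'}=\cT(e^{iz\cdot\xi/\theta}\psi_kv)\,\cT(e^{-iz\cdot\xi/\theta}\psi_{k'}v).$$
By \eqref{bil} and the triangle and Cauchy--Schwarz inequalities, $h\iint|F_\theta|^{q_1/2}\lesssim r^{n\gamma/2}$. Consequently
\begin{equation}\label{first}
h\iint\min(|F_\theta|,A^2)^{q_0/2}\lesssim(Ar^{n/2})^\gamma .
\end{equation}

We need a second bound, in terms of $m(r)$. The kernel of $\cT_te^{iz\cdot\xi/\theta}\psi_k\chi_0\cT_t^*$ is an integral in $\xi$ with phase $(\phi(t,x,\xi)-\phi(t,y,\xi))/h$. Substitute $\xi=\theta(k+\xi')$ and $y=x+ry'$, and let $\xi_0=\nabla_x\phi(t,x,\theta k)$. The phase becomes $(x-y)\cdot\xi_0/h+\Theta(y',\xi')$. Since $r\theta=h$ and $r^2\le h$, we have $|\nabla_{\xi'}\Theta|\approx|y'|$, and all derivatives of $\Theta$ of positive order are $O(1+|y'|)$. Integrating by parts, we see that the kernel equals
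$$r^{-n}e^{i(x-y)\cdot\xi_0/h}\,\Psi((y-x)/r),$$
where each Schwartz seminorm of $\Psi$ is bounded by a polynomial in $|z|$. We expand this function of $y$ by \eqref{frame} and use \eqref{adj} to get
\begin{equation}\label{sup}
\|G^z_{kk'}\|_\infty\lesssim\langle z\rangle^Cr^{-n}m(r)^2 .
\end{equation}

The $G^z_{kk'}$ are also almost orthogonal. Fix $t$ and $\e_1>0$, and multiply by a bump function adapted to a cube of side $\theta$ with center $x_0$. Since $\theta^2\ge h$, integration by parts shows that the Fourier transform of the product is negligible outside the ball of radius $h^{-1-\e_1}\theta$ about $2\nabla_x\phi(t,x_0,\theta k)/h$. These balls have overlap $O(h^{-n\e_1})$. We interpolate between $L^1$ and $L^2$ as in \cite[Lemma 6.1]{TVV} and sum over the cubes. Since $1<q_0/2\le2$, this gives
$$\iint\Bigl|\sum_{k\sim k'}G^z_{kk'}\Bigr|^{q_0/2}\lesssim h^{-C\e_1}\sum_{k\sim k'}\iint|G^z_{kk'}|^{q_0/2}+O(h^\infty).$$
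We insert \eqref{sup} and \eqref{bil}, and use that $\sum_{k\sim k'}(\|\psi_kv\|_2\|\psi_{k'}v\|_2)^{q_1/2}\lesssim1$. The result is
\begin{equation}\label{second}
h\iint|F_\theta|^{q_0/2}\lesssim h^{-C\e_1}m(r)^\gamma .
\end{equation}

We may assume that $\eta\le1$. By hypothesis, for each $\theta$ one of \eqref{first} and \eqref{second} shows that $h\iint\min(|F_\theta|,A^2)^{q_0/2}\lesssim h^{\eta\gamma-C\e_1}$. Finally,
$$\min(|\cT v|,A)^2\le\sum_\theta\min(|F_\theta|,A^2),$$
and there are $O(\log(1/h))$ values of $\theta$. Taking $\e_1$ small, we obtain the lemma for $p=q_0$ with $\eta'=\eta\gamma/(2q_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} V.~I. Arnold, {\em The Sturm theorems and symplectic geometry}, Funct. Anal. Appl. 19 (1985).

\bibitem{BG} M.~Beceanu and M.~Goldberg, {\em Schr\"odinger dispersive estimates for a scaling-critical class of potentials}, Comm. Math. Phys. 314 (2012).

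\bibitem{BV} P.~B\'egout and A.~Vargas, {\em Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{BHS} M.~D. Blair, X.~Huang and C.~D. Sogge, {\em Strichartz estimates for the Schr\"odinger equation on negatively curved compact manifolds}, arXiv:2304.05247.

\bibitem{BSS} M.~D. Blair, H.~F. Smith and C.~D. Sogge, {\em On Strichartz estimates for Schr\"odinger operators in compact manifolds with boundary}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem{BS} M.~D. Blair and C.~D. Sogge, {\em On Kakeya--Nikodym averages, $L^p$-norms and lower bounds for nodal sets of eigenfunctions in higher dimensions}, J. Eur. Math. Soc. 17 (2015); arXiv:1301.7468.

\bibitem{Bo} J.~Bourgain, {\em Besicovitch type maximal operators and applications to Fourier analysis}, Geom. Funct. Anal. 1 (1991).

\bibitem{BD} J.~Bourgain and C.~Demeter, {\em The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015).

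\bibitem{BGT} N.~Burq, P.~G\'erard and N.~Tzvetkov, {\em Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).

\bibitem{CK} M.~Christ and A.~Kiselev, {\em Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).

\bibitem{CR} M.~Combescure and D.~Robert, {\em Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. 14 (1997).

\bibitem{Fo} G.~B. Folland, {\em Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{FS} R.~L. Frank and L.~Schimmer, {\em Endpoint resolvent estimates for compact Riemannian manifolds}, J. Funct. Anal. 272 (2017); arXiv:1611.00462.

\bibitem{Gu} R.~Gulliver, {\em On the variety of manifolds without conjugate points}, Trans. Amer. Math. Soc. 210 (1975).

\bibitem{HQ} X.~Huang and C.~Quinn, {\em Inhomogeneous Strichartz estimates on manifolds with nonpositive curvature and applications}, arXiv:2607.09085.

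\bibitem{HS} X.~Huang and C.~D. Sogge, {\em Quasimode and Strichartz estimates for time-dependent Schr\"odinger equations with singular potentials}, arXiv:2011.04007.

\bibitem{HSnp} X.~Huang and C.~D. Sogge, {\em Strichartz estimates for the Schr\"odinger equation on compact manifolds with nonpositive sectional curvature}, arXiv:2407.13026.

\bibitem{HSZoll} X.~Huang and C.~D. Sogge, {\em Strichartz estimates for the Schr\"odinger equation on Zoll manifolds}, arXiv:2505.00884.

\bibitem{KT} M.~Keel and T.~Tao, {\em Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{Lee} S.~Lee, {\em Linear and bilinear estimates for oscillatory integral operators related to restriction to hypersurfaces}, J. Funct. Anal. 241 (2006).

\bibitem{LRSY} N.~Liu, J.~Rozendaal, L.~Song and L.~Yan, {\em Local smoothing and Hardy spaces for Fourier integral operators on manifolds}, arXiv:2211.10521.

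\bibitem{SS} A.~Seeger and C.~D. Sogge, {\em On the boundedness of functions of (pseudo-) differential operators on compact manifolds}, Duke Math. J. 59 (1989).

\bibitem{SSS} A.~Seeger, C.~D. Sogge and E.~M. Stein, {\em Regularity properties of Fourier integral operators}, Ann. of Math. 134 (1991).

\bibitem{Sm} H.~F. Smith, {\em A Hardy space for Fourier integral operators}, J. Geom. Anal. 8 (1998).

\bibitem{So} C.~D. Sogge, {\em Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988).

\bibitem{TVV} T.~Tao, A.~Vargas and L.~Vega, {\em A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998).

\end{thebibliography}

\end{document}
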